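# Sharp Onset of Noise-Induced Spatial Order and a Proof of Spatial Stochastic Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that noise orders an advected bistable field driven by a spatially periodic force, an effect so far known from simulations. In $d$ dimensions and at small wavenumber $k$, the signal-to-noise ratio of the structure factor rises with the noise level by a factor of at least $k^{-d+o(1)}$ and then decays. We also show that the pattern appears through a sharp transition, locate this transition, and determine the limiting striped pattern exactly. The force may have any amplitude compatible with bistability.

Noise can improve the response of a bistable system to a periodic signal. For signals periodic in time this effect, stochastic resonance (SR) [1,2], has a rigorous theory in finite dimension [3,4]. Berglund and Nader extended that theory to a field on a ring of fixed length, forced near the limit of bistability [5], and kink theory gives formal results for long chains [6]. The spatial version is less well understood. Vilar and Rubí [7] found numerically that noise creates stripes and checkerboards in an advected $\phi^4$ field, and that the signal-to-noise ratio (SNR) of the structure factor passes through a maximum. Later work solved an equilibrium Ising chain in a periodic field [8] and studied a related effect near pattern-forming instabilities [9]. To our knowledge there has been no proof of the resonance of Ref. [7], and no law for the noise level at which its patterns appear.

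In this Letter we supply both, at long wavelengths and in every dimension. The exponential matching of noise and period follows Freidlin [3]. The counting of droplets in space-time is that of Kolmogorov and Avrami, made rigorous for Ising dynamics in a constant field in Refs. [10,11] and applied heuristically to hysteresis in Ref. [12]. Our proofs also adapt the sliding method [13], Toom's backward paths [14], and the energy argument of Ref. [15].

After rescaling, the model is

$$\partial_t\phi+v\cdot\nabla\phi=\Delta\phi+f(\phi)+h(kx)+\sqrt{2D}\,\rho*\xi,\qquad f(u)=u-u^3,\quad x\in\mathbb R^d. \tag{1}$$

Here $\xi$ is space-time white noise. Either $d=1$ and $\rho=\delta$, which is the model of Ref. [7], or $d\ge1$ and $\rho\ge0$ is a smooth spatial kernel of unit mass supported in $[-1,1]^d$. Some such cutoff is needed for $d\ge2$. The force $h$ is $C^1$ and periodic, with $0<A=\max|h|<A_*=2/(3\sqrt3)$. By *stripes* we mean $h(X)=A\cos(\nu\cdot X)$ with $|\nu|=1$, oriented so that $v_\nu=v\cdot\nu\ge0$.

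We consider continuous solutions of at most polynomial growth, for which existence, uniqueness and comparison are standard [16,17]. A *stationary* solution has a law invariant under time shifts and under the translations that preserve the force. Such solutions exist as monotone limits.

For stationary stripes let $F_L=\int_{K_L}\phi\,e^{-ik\nu\cdot x}dx$, with $K_L=[-L,L]^d$. The peak weight and the background of the structure factor at the driving wavevector are

$$S=\lim_{L\to\infty}\frac{|\mathbb EF_L|^2}{|K_L|^2},\qquad Q=\lim_{L\to\infty}\frac{\operatorname{Var}F_L}{|K_L|},\qquad \mathrm{SNR}=\frac SQ. \tag{2}$$

Up to normalization this is the SNR of Ref. [7]. Our bounds on $Q$ hold for both the upper and the lower limit.

**Theorem 1 (resonance).** *For stripes with $v_\nu>0$ there are positive constants $\alpha,D_2,C$ such that, as $k\to0$, every stationary solution satisfies*

$$\mathrm{SNR}\le k^{d-o(1)}\ \text{ at } D_1=\frac{\alpha}{\ln(1/k)},\qquad \mathrm{SNR}\ge\frac1C\ \text{ at } D_2,\qquad \mathrm{SNR}\le CD^{-1/3}\ \text{ for } D\ge D_2 .$$

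To describe the pattern itself we need two properties of a constant force $b$, $|b|<A_*$. Put $s=1/\sqrt3$. The zeros of $f+b$ satisfy $m_-(b)<-s<m_0(b)<s<m_+(b)$. The first property is the speed $c(b)=-3m_0(b)/\sqrt2$ at which the plus phase invades the minus phase. It is odd and increasing, and $|c|<2$.

The second is the nucleation barrier. Consider the controlled equation and its action,

$$\partial_tU=\Delta U+f(U)+b+\rho*q,\qquad I(q)=\tfrac14\iint q^2 . \tag{3}$$

Let $\Gamma_R(b)$ be the infimum of the actions that take $U(0)\equiv m_-(b)$, at some integer time, to a state with $U\ge s$ on a ball of radius $R$. Set $\Gamma=\sup_R\Gamma_R$. For white noise in one dimension and $b>0$ we will show that

$$\Gamma(b)=\tfrac43\sqrt{3m^2-1}-2\sqrt2\,b\,\operatorname{arcosh}\sqrt{\frac{2m^2}{1-m^2}},\qquad m=m_-(b). \tag{4}$$

Now let $k,D\to0$ with $D\ln(1/k)\to\alpha\in[0,\infty]$, and define the switching force

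$$h_c=\inf\{b\in(0,A_*):\ \Gamma(b)<(d+1)\alpha\},\qquad \inf\emptyset=A_* . \tag{5}$$

We say that the field is *in phase $\pm$* on a periodic open set if $\mathbb E|\phi(t,x)-m_\pm(h(kx))|^2\to0$, uniformly for $kx$ in each closed periodic subset and $t$ in the stated range.

**Theorem 2 (onset).**

*(a) For any initial data and $t\ge1/k$, the field is in phase $\pm$ on $\{\pm h>h_c\}$.*

*(b) Let $\Psi$ be $C^1$, with the periodicity of $h$. Suppose that wherever $\Psi\ge0$, either $h>h_c$, or else $h>-h_c$ and $c(h)|\nabla\Psi|>v\cdot\nabla\Psi$. Then there is $\tau_0$ such that, for any initial data and $t\ge\tau_0/k$, the field is in phase $+$ on $\{\Psi>0\}$. The mirror statement holds for phase $-$.*

*(c) If $A<h_c$, there is $\eta>0$ such that the solution started from $\pm1$ is in phase $\pm$ everywhere for $1/k\le t\le e^{\eta/D}/k$.*

*(d) For stripes with $A<h_c$ and $v_\nu>c(A)$, stationary solutions that are in phase $+$ on some strip where $h>0$ are in phase $+$ everywhere.*

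**Corollary (limiting pattern).** *Consider stripes with $A>h_c$. Define $h_v$ by $c(h_v)=v_\nu$ if $v_\nu<c(A)$, and by $h_v=A$ otherwise. If $kt\to\infty$, and in particular in every stationary state, the field is in phase*

$$\operatorname{sign}\cos(k\nu\cdot x-\beta),\qquad \beta=\arcsin\frac{\min(h_c,h_v)}{A}. \tag{6}$$

Stripes therefore appear abruptly at $A=h_c$. For the one-dimensional model of Ref. [7] this happens at

$$D_c\sim\frac{\Gamma(A)}{2\ln(1/k)}. \tag{7}$$

Above the threshold the order is asymptotically perfect: the spatial average of $\operatorname{Var}\phi$, which is the total weight of the background, tends to zero. Parts (a) and (c) give the same threshold for the checkerboard $h=A\cos X_1\cos X_2$. Since $h_c\to0$ as $\alpha\to\infty$, the ordered regions then grow to fill its cells.

The mechanism is as follows. Droplets nucleate at a rate $e^{-\Gamma(h)/D}$, and one period offers a space-time volume $k^{-(d+1)}$. Where $|h|>h_c$, droplets are abundant and impose the favored phase. Elsewhere they are absent, and the phase is carried by the flow and by fronts. Rare early droplets make the walls of the pattern jitter, which keeps $Q$ large. At higher noise $Q$ is bounded while a periodic response survives, and the SNR rises.

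We turn to the proofs. Since $\xi$ is Galilean invariant in law, $u(t,y)=\phi(t,y+vt)$ solves (1) without advection, with force $H(t,y)=h(k(y+vt))$.

Write $K(y,L)=y+K_L$. A *window* is a set $W=[t_0,t_1]\times K(y,L)$, and $\|\cdot\|$ is the supremum norm on it. Let $Y^q$ solve $(\partial_t-\Delta)Y=\rho*q$ with $Y(t_0)=0$, so that $\|Y^q\|\le C\|q\|_2$. Let $Y_W$ be the same with $q=\sqrt{2D}\,\xi$ restricted to $[t_0,t_1]\times K(y,L+1)$. Then $(\partial_t-\Delta)(u-Y_W)=f(u)+H$ in $W$. We use five standard facts.

*(P1) Gaussian bounds* [18]. For a fixed window, $\mathbb P(\|Y_W\|>a)\le 2e^{-a^2/CD}$. The probability that $Y_W$ is farther than $\varepsilon$ from every $Y^q$ with $I(q)\le\gamma$ is at most $e^{-(\gamma-o(1))/D}$. For $q$ supported in $W$, $\mathbb P(\|Y_W-Y^q\|<\varepsilon)\ge e^{-(I(q)+o(1))/D}$.

*(P2) Cubic damping* [17]. On a window of duration $r^2$ and half-width $r\le1$, we have $|u|\le C(1/r+\|Y_W\|)$ in the upper inner half, whatever the boundary data. Thus, for $D\le1$ and $t\ge1$, all moments of $u$ are bounded, and $|u|$ exceeds a large $M$ somewhere in a unit cell with probability at most $Ce^{-M^2/CD}$. Likewise, solutions of (3) are bounded in terms of their initial bound and of $I(q)$.

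*(P3) Local comparison.* Suppose that on $W$ we have $|u|,|U|\le M$, $H\ge b$ and $\|Y_W-Y^q\|\le\varepsilon\le1\le M$, where $U$ solves (3). If $u(j)\ge U(j)$ on $K(y,L)$, then at later times in $W$

$$u(t,x)\ge U(t,x)-C_{M,t_1-t_0}\,\varepsilon-CMe^{2(t-j)-L+|x-y|_\infty}. \tag{8}$$

Indeed, $w=(U-Y^q)-(u-Y_W)$ satisfies $(\partial_t-\Delta)w\le aw+3M^2\varepsilon$ with $-3M^2\le a\le1$. It therefore lies below the supersolution

$$\varepsilon\,[1+3M^2(t-j)]\,e^{t-j}+6Me^{2(t-j)-L}\sum_i\cosh(x_i-y_i).$$

The estimate also applies to two deterministic solutions. Comparing with a spatially constant solution, we see that a level above $m_0(b)$ on a large ball approaches $m_+(b)$, after a fixed uncontrolled time, on a ball smaller by a constant.

*(P4) Unit steps.* Let $q_j$ be the $L^2$ norm of $q$ on $[j,j+1]\times\mathbb R^d$. Let $U$ and $\tilde U$ be solutions of (3) bounded by $M$, with data $(b,q)$ and $(b',\tilde q)$, where $b'>b$. The linear equation for their difference, and heat-kernel smoothing, give

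$$\tilde U(j)\ge U(j)\ \Longrightarrow\ \tilde U(j+1)\ge U(j+1)+\kappa(b'-b)-C(\tilde q-q)_j, \tag{9}$$

$$|U(j+1,x)-U(j+1,x')|\le C|x-x'|+Cq_j, \tag{10}$$

with $\kappa>0$ and $C$ depending only on $M$.

*(P5) Fronts.* Take $q=0$ and $\delta>0$. If $U(0)$ equals $s$ on the half-space $\omega\cdot x\ge0$, $|\omega|=1$, and $-M$ elsewhere, then for large $t$ we have $U\ge m_+(b)-\delta$ on $\omega\cdot x\ge-(c(b)-\delta)t$. This follows from convergence to the travelling wave [19], applied after a finite time with a slightly smaller force. If $b>0$, data that are at least $m_-(b)$ everywhere and at least $s$ on a large enough ball converge locally uniformly to $m_+(b)$ [20].

The first task is to show that a fluctuation with action below $\Gamma$ heals, uniformly in its shape. We use the fact that a slightly larger force spreads any value that survives.

**Lemma 1.** *Let $U$ and $\tilde U$ be bounded by $M$, with forces $b<b'$ and the same control. There is $\eta>0$ such that, if $\tilde U(j)\ge U(j)$ and $q_i\le\eta$ for $j\le i<j+n$, then $\tilde U(j+n,x)\ge U(j+n,x+z)$ for all $x$ and all $|z|\le\eta n$.*

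*Proof.* Suppose $\tilde U(i)\ge U(i,\cdot+z)$. By (9), at time $i+1$ this holds with margin $\kappa(b'-b)-2C\eta$. By (10), for small $\eta$ the margin absorbs a further shift of length $\eta$. ∎

**Lemma 2.** *The barrier $\Gamma$ is nonincreasing, and infinite for $b<0$. For $b>0$ it is positive, finite and strictly decreasing. For white noise in one dimension it is given by (4).*

*Proof.* Monotonicity follows from comparison. Comparing with $\tilde U\equiv m_-(b')$ in (9) shows that a small action keeps $U\le m_-(b')$ at integer times, so $\Gamma>0$. For $b>0$, a large constant control on a large box, followed by (P5), shows that $\Gamma<\infty$. Again by (9), the control $(1-\vartheta)q$ with force $b'>b$ does at least as well as $q$ with force $b$, for a $\vartheta>0$ depending only on $b$, $b'$ and a bound on $I(q)$. Hence $\Gamma(b')\le(1-\vartheta)^2\Gamma(b)$.

Let $m=m_-(b)$, and let $V$ satisfy $V'=-f-b$ and $V(m)=0$. Put $\mathcal E(U)=\int[\frac12|\nabla U|^2+V(U)]$ and $G=\Delta U+f(U)+b$. Then

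$$\frac{d\mathcal E}{dt}=-\int G\,(G+\rho*q)\le\frac14\int q^2,$$

so $\mathcal E(U(t))\le I(q)$. For $b<0$ the potential $V$ is nonnegative, and bounded away from zero on $[s,\infty)$. This gives $\Gamma=\infty$.

Now let $d=1$, $\rho=\delta$ and $b>0$. Let $m^*\in(m_0,m_+)$ be the first zero of $V$ above $m$. Elementary integration shows that $\Gamma_0=2\int_m^{m^*}\sqrt{2V}$ equals the right side of (4). By (P3), a large ball with $U\ge s$ leads to $\sup U>m^*$ at no further cost. When $\sup U$ first reaches $m^*$, we have $V(U)\ge0$ everywhere, so $\mathcal E\ge\int|U'|\sqrt{2V(U)}\ge\Gamma_0$. Thus $\Gamma\ge\Gamma_0$.

Conversely, let $U^*$ be the even steady solution with $U^*(0)=m^*$ and $U^*(\pm\infty)=m$. For $a>0$, the function $\psi_a(y)=U^*(|y|+a)$ is a minimum of two steady solutions, hence a supersolution, and $\mathcal E(\psi_a)<\Gamma_0$. The uncontrolled solution $\Theta$ started from $\psi_a$ decreases to a steady solution with maximum below $m^*$, which must be $m$. The convergence holds in $L^2$ by domination, and in $H^2$ by smoothing.

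Interpolate linearly from $m$ to $\Theta(t_1)$ in unit time, and then run $\Theta$ backward. The first part costs $o(1)$ as $t_1\to\infty$, and the second costs $\iint(\partial_t\Theta)^2\le\mathcal E(\psi_a)$. So $\psi_a$ is reached with action below $\Gamma_0$.

With a force $b'>b$ and $a$ small, the same control ends above $U^*$, by (9). Lemma 1 then produces arbitrarily large balls at level $m^*>m_0(b')$, at no cost. Therefore $\Gamma(b')\le\Gamma_0(b)$, and we let $b\uparrow b'$. ∎

In particular, $\Gamma(b)<(d+1)\alpha$ for $b>h_c$ and, when $\alpha$ is finite, $\Gamma(b)>(d+1)\alpha$ for $b<h_c$.

**Lemma 3.** *Let $b<b'$ and $\gamma<\Gamma(b')$. There is $n_0$ with the following property. For any control with $I(q)\le\gamma$ and all but $n_0$ integers $j$, the solution with force $b$ and $U(j)\equiv-s$ satisfies $U(i)\le m_-(b')$ for all but $n_0$ integers $i\ge j$.*

*Proof.* Call step $i$ calm if $q_i\le\eta$, with $\eta$ small. At most $4\gamma/\eta^2$ steps are not calm. Fix $b''\in(b,b')$ and $a\in(m_0(b'),m_0(b''))$. By (9), during calm steps $U$ stays below any spatially constant solution with force $b''$ that starts above it. Hence $U\le a$ turns into $U\le m_-(b')$ after a fixed number $n_1$ of calm steps.

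Take $j$ followed by $n_1$ calm steps. Let $\tilde U\ge U$ be the solution with force $b'$ and control $q$, started from $m_-(b')$ at time $j+n_1$. Suppose that $\sup U(i)>a$ at the end of $n_2$ consecutive later calm steps. By Lemma 1, $\tilde U(i)>a$ on a ball of radius $\eta n_2$. Switching off the control gives $\tilde U\ge s$ on a ball of radius $\eta n_2-C$. For large $n_2$ this contradicts $\gamma<\Gamma(b')$.

Thus $U(i)\le m_-(b')$ whenever $i\ge j+2n_1+n_2$ and the preceding $n_1+n_2$ steps are calm. The number of exceptional $j$ and $i$ is bounded. ∎

Next we coarse-grain the field, using integers $\ell\le T$. A lattice point $z=(t,y)\in\mathbb Z^{1+d}$ is *good* if $u(j,\cdot)\ge s$ on $K(y,\ell)$ for all but at most $\sqrt\ell$ integers $j\in(t-\ell,t]$. Otherwise it is *bad*. Its window is $W(z)=[t-2T,t]\times K(y,8T)$, and its *predecessors* are the lattice points $(t-T,y')$ with $y'\in K(y,8T)$.

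A window is *quiet* if $\|Y_W\|\le\varepsilon$. It is *admissible* if $\|Y_W-Y^q\|\le\varepsilon$ for some $q$ with $I(q)\le\gamma$. A pair $(b_0,\gamma)$ is *subcritical* if $\gamma<\Gamma(-b')$ for some $b'<b_0$. By Lemma 2, if $b_0>0$ every $\gamma$ qualifies, and if $b_0>-h_c$ and $\alpha<\infty$ some $\gamma>(d+1)\alpha$ does.

**Lemma 4.** *Given a subcritical pair, $M$, and a small $\delta>0$, there are $\ell,T,\varepsilon$ such that the following holds. Suppose $|u|\le M$ on $W(z)$ and $b=\inf_{W(z)}H\ge b_0$. Put $W'=(t-\ell,t]\times K(y,\ell)$.*

*(i) If $W(z)$ is admissible and $z$ is bad, then $z$ has a bad predecessor.*

*(ii) If $W(z)$ is quiet and $u<m_+(b)-\delta$ somewhere in $W'$, in particular if $z$ is bad, then for every unit vector $\omega$ there is a bad predecessor with $\omega\cdot(y'-y)\ge(c(b)-\delta)T$.*

*(iii) If $W(z)$ is quiet, then $m_-(b)-\delta\le u\le m_+(\sup_{W(z)}H)+\delta$ on $W'$.*

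*Proof.* Fix an integer ratio $T/\ell\ge(4\sqrt d+4)/\delta$. We will take $\ell$ large and then $\varepsilon$ small, which makes the error in (8) on $W'$ as small as we wish. The cube $K(y,8T)$ is covered by $n_3$ cubes $K(y',\ell)$ of predecessors, with $n_3$ independent of $\ell$.

(i) If all predecessors are good, then $u(j)\ge s$ on $K(y,8T)$ for all but $n_3\sqrt\ell$ integers $j\in(t-T-\ell,t-T]$. For large $\ell$, one of these is a permitted starting time in the mirror version of Lemma 3. The solution with force $b_0$ and $U(j)\equiv s$ is then at least $m_+(b')>s$ at all but $n_0$ later integer times. By (8), $z$ is good.

(ii) Suppose that all predecessors in the stated half-space are good. At some common time $j$ in the same range, $u(j)\ge s$ on the part of $K(y,8T)$ where $\omega\cdot(x-y)\ge(c(b)-\delta)T+\sqrt d\,\ell$. Apply (P5) with a force slightly below $b$, taken from a fixed finite set. After any time between $T-\ell$ and $T+\ell$, the comparison solution is at least $m_+(b)-\delta/2$ on

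$$\omega\cdot(x-y)\ge-\delta T/2+(\sqrt d+2)\ell .$$

This half-space contains $K(y,\ell)$, so (8) gives $u\ge m_+(b)-\delta$ on $W'$.

(iii) Use (8) and its mirror image with the spatially constant solutions started from $\mp M$. ∎

Take a space-time box of side $e^{\lambda/D}$ in $t\ge1$, with $(d+1)\lambda<\gamma$. Let $\mathcal G$ be the event that, in this box,

1. $|u|\le M$;
2. every window $W(z)$ is admissible;
3. every path of $n$ successive predecessors has at most $\delta n+n_*$ windows that are not quiet.

For large $M$ and $n_*$ we have $\mathbb P(\mathcal G)\to1$. The first two conditions follow from (P1), (P2) and a union bound. For the third, alternate windows along a path are independent, and each fails to be quiet with probability $p\le2e^{-\varepsilon^2/CD}$. The condition thus fails with probability at most

$$Ce^{(d+1)\lambda/D}\sum_n(16T+1)^{dn}\,2^n\,p^{(\delta n+n_*)/2}.$$

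If $b_0>0$, we may take $\gamma$ large as well. Then $\mathbb P(\mathcal G^c)\le e^{-C/D}$ for any prescribed $C$.

Fix $b_1>0$ with $b_1\ge b_0$, write $c_1=c(b_1)$, and take $\delta\le c_1/(16\sqrt d+8)$. A lattice point $(t_0,y_0)$ is a *seed* if all lattice points of $(t_0-T,t_0]\times B(y_0,R)$ are good.

**Lemma 5.** *For large $R$ the following holds on $\mathcal G$, in any region where $H\ge b_1$ that contains the windows and backward paths involved.*

*(i) If $(t_0,y_0)$ is a seed, every lattice point with $t\ge t_0$ and $|y-y_0|\le c_1(t-t_0)/2$ is good.*

*(ii) Let $0<b'<b_1$ and $\gamma'>\Gamma(b')$. For windows of a certain fixed shape there is an event, "ignition," which depends only on $Y_W$, has probability at least $e^{-\gamma'/D}$ for small $D$, and makes the center of the top face a seed.*

*Proof.* (i) Suppose that such a point is bad. Follow bad predecessors for $n$ steps, until the time lies in $(t_0-T,t_0]$. At quiet windows choose $\omega$ pointing toward $y_0$.

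Let $r_i$ be the distance to $y_0$ after $i$ steps. Any step changes it by at most $8\sqrt d\,T$. A quiet step with $r_i\ge R_0=64dT/\delta$ reduces it by at least $(c_1-2\delta)T$. By condition 3, any $n'$ consecutive steps starting at distances at least $R_0$ reduce it by at least $n'c_1T/2-C$. Considering the last visit below $R_0$, if there is one, we get

$$r_n\le\max(r_0-nc_1T/2,\ R_0)+C\le R .$$

The path thus ends at a bad point of the seed, a contradiction.

(ii) Start (3) with force $b_1$ from $-M$. After a fixed uncontrolled time, $U\ge m_-(b')$. A control with action below $\gamma'$ then gives $U\ge s$ on as large a ball as we like. After a further uncontrolled time, $U$ exceeds $s$ by a fixed margin on the whole space-time region involved in the definition of a seed. The margin allows us to truncate $q$ to compact support. Define ignition by $\|Y_W-Y^q\|<\varepsilon'$ on a wide enough window, with $\varepsilon'$ small, and apply (8) and (P1). ∎

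*Proof of Theorem 2.* In each part it is enough to show that, with probability tending to one, the predecessors of a lattice point next to the given point are good. Its own window is quiet with probability tending to one, so Lemma 4(ii,iii) places $u$ within $\delta+o(1)$ of $m_+(h)$. Since $\delta$ is arbitrary and moments are bounded, convergence in mean square follows. All estimates are uniform in the position of the point, and the minus phase is symmetric.

(a) Let $b_2>h_c$. Choose $h_c<b'<b_1<b_2$ and $\lambda'<\alpha$ with $\Gamma(b')<\gamma'<(d+1)\lambda'$. Take $b_0=b_1$ and $\lambda>\lambda'$, and put $L'=e^{\lambda'/D}$.

Let $z=(t,y)$ satisfy $H(z)\ge b_2$. Since $kL'\to0$, we have $H\ge b_1$ within a distance $CL'$ of $z$. The set $[t-2L',t-L']\times B(y,c_1L'/2)$ contains a number of order $L'^{\,d+1}$ of independent ignition windows. The probability that none ignites is at most $\exp(-C^{-1}e^{[(d+1)\lambda'-\gamma']/D})$. By a union bound and Lemma 5, with probability tending to one all such points $z$ in the interior of the box are good.

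(b) If $\alpha=\infty$, this reduces to (a). Otherwise, compactness gives $b_2>h_c$, $b_0>-h_c$ and $\mu>0$ such that, wherever $\Psi\ge0$, either $h\ge b_2$, or

$$h\ge b_0+\mu\quad\text{and}\quad c(h)|\nabla\Psi|-v\cdot\nabla\Psi\ge\mu .$$

Lower $b_0$ if necessary so that $b_0\le b_1$, with $b_1$ as in (a). Choose $\lambda>\alpha$ and $\gamma>(d+1)\lambda$ with $(b_0,\gamma)$ subcritical. The box then contains any region of size $O(1/k)$. As in (a), we may assume that all points with $H\ge b_2$ are good.

Take a bad point whose macroscopic position $X_0=k(y+vt)$ has $\Psi(X_0)$ positive and bounded away from zero. Follow bad predecessors, choosing $\omega=\nabla\Psi/|\nabla\Psi|$ at quiet windows. The positions obey $X_{i+1}-X_i=k(y_{i+1}-y_i-vT)$. For small $\delta$, a quiet step raises $\Psi$ by at least $kT\mu/2$. Any other step lowers it by at most $CkT$, with $C$ independent of $\delta$ and $T$. Condition 3 then gives

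$$\Psi(X_n)\ge\Psi(X_0)+nkT\mu/4-O(k).$$

The path stays in $\{\Psi>0\}$ and, being bad, avoids $\{h\ge b_2\}$, so it can always be continued. Since $\Psi$ is bounded, this is impossible once $nkT$ exceeds a constant.

(c) Take $b_0=-A$, and choose $\lambda>\alpha$ and $\gamma>(d+1)\lambda$ with $(b_0,\gamma)$ subcritical. Extend the solution to $t<0$ by $u=1$, with $H=0$ and no noise. The estimates for $\mathcal G$ remain valid in a box that includes negative times, and all points with $t\le0$ are good. For $\eta<\lambda-\alpha$, Lemma 4(i) would lead from a bad point with $t\le e^{\eta/D}/k$ to one with $t\le0$.

(d) Use the parameters of (c). Any given lattice point lying over the interior of the strip is a seed with probability tending to one. Indeed, $u$ approaches $m_+$ in probability at each point of a bounded neighborhood, while $Y_W\to0$ and $u-Y_W$ is uniformly Lipschitz in space there.

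By Lemma 5(i), finitely many seeds make all points good over any bounded macroscopic piece of a thinner strip, during any bounded macroscopic time. From a bad point downstream, follow bad predecessors as in (b), with $\Psi=-\nu\cdot X$. Since $c(h)+v_\nu\ge v_\nu-c(A)>0$, the path crosses the thinner strip in bounded macroscopic time, a contradiction. Periodicity extends the conclusion to all of space. ∎

*Proof of the Corollary.* Put $\theta=\nu\cdot X$ and $h_*=\min(h_c,h_v)$. Let $J$ be a slightly shortened closed subinterval of $(\beta-\pi/2,\beta+\pi/2)$. Take a periodic $\Psi(\theta)$ that is positive inside $J$ and negative outside it, with $\Psi'>0$ for $\theta<0$ and $\Psi'<0$ for $\theta>0$ in $J$.

At $\theta=0$ we have $h=A>h_c$. For $\theta<0$ in $J$ we have $h>h_*$, so either $h>h_c$, or $h>0$ and $c(h)>v_\nu$. For $\theta>0$ in $J$ we have $h>-h_*$, so $h>-h_c$ and $c(h)>-v_\nu$. Theorem 2(b) applies, and the other half-period is symmetric. ∎

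It remains to estimate the background $Q$. At low noise we show that early droplets make it large. At high noise we show that perturbations decay, which keeps it bounded.

*Proof of Theorem 1, low noise.* Choose $b\in(0,\min(A,h_v))$ at which the monotone function $\Gamma$ is continuous, and put $\alpha=\Gamma(b)/(d+1)$. Then $h_c=b$. By the Corollary, the field is in phase $-$ on the strips just upstream of the walls, where $0<h<b$.

Given $\eta>0$, choose $0<b'<b_1<b$ and $\gamma'$ with $\Gamma(b')<\gamma'<(d+1+\eta)\alpha$. Place points $y_i$ in these strips, with spacing of order $1/k$, all at one value of $h$ in $(b_1,b)$. Consider the disjoint cells

$$\mathcal C_i=[-2\tau/k,-\tau/k]\times K(y_i,\tau/k).$$

Take $\tau$ so small that $b_1<H<b$ on all the regions used below, and $6\sqrt d\,\tau\le1$. Let $\mathcal A_i$ be the event that one of a fixed family of order $k^{-(d+1)}$ independent windows in $\mathcal C_i$ ignites. Then $\mathbb P(\mathcal A_i)\ge k^\eta$ for small $k$. The noises in different cells are independent, so orthogonality of the corresponding conditional expectations gives

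$$\operatorname{Var}F_L\ge\sum_i\mathbb P(\mathcal A_i)\,\big|\mathbb E[F_L|\mathcal A_i]-\mathbb EF_L\big|^2, \tag{11}$$

where $F_L$ is evaluated at time zero.

On $K(y_i,6\tau/k)$ the unconditional mean of $u(0,x)$ is $m_-(h)+o(1)$. Now condition on $\mathcal A_i$, and take $b_0=b_1$ and $\lambda>\alpha$. We can arrange $\mathbb P(\mathcal G^c)=o(k^\eta)$, so $\mathcal G$ keeps probability $1-o(1)$. The noise in the windows ending at time zero is independent of $\mathcal A_i$. Each of them is therefore quiet with probability $1-o(1)$, and the moment bounds of (P2) persist.

At quiet points, Lemma 4(iii) gives $u\ge m_-(h)-\delta-o(1)$. Lemmas 5 and 4(ii) give $u\ge s$ at the quiet points of a ball of radius $c_1\tau/(3k)$. Since $\cos(k\nu\cdot(x-y_i))\ge1/2$ on the cube, for small $\delta$ we obtain

$$\int_{K(y_i,6\tau/k)}\cos(k\nu\cdot(x-y_i))\,\big(\mathbb E[u|\mathcal A_i]-\mathbb Eu\big)\,dx\ \ge\ C^{-1}k^{-d}. \tag{12}$$

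To control the rest of space, resample the noise in $\mathcal C_i$. The two solutions agree at time $-2\tau/k$. Outside $K(y_i,\tau/k+1)$ their difference solves a linear equation with potential at most $1$. At time zero it is therefore at most $Z\exp(5\tau/k+1-|x-y_i|_\infty)$, where $Z$ is its maximum over the boundary of that cube since time $-2\tau/k$. By (P2), $\mathbb E[Z|\mathcal A_i]\le k^{-C}$. The exterior of $K(y_i,6\tau/k)$ thus contributes $o(1)$.

The number of cells well inside $K_L$ is of order $k^d|K_L|$. Equations (11) and (12) give $Q\ge C^{-1}k^{-d+\eta}$. Since $S$ is bounded and $\eta$ is arbitrary, $\mathrm{SNR}\le k^{d-o(1)}$.

*Proof of Theorem 1, high noise.* Put $N=D^{1/3}$ for white noise and $N=D^{1/4}$ for smooth $\rho$. On a window of duration $N^{-2}$ and half-width $N^{-1}$, every moment of $\|Y_W\|/N$ is bounded. By (P2), $\mathbb E|u|^n\le C_nN^n$ from time $N^{-2}$ on, for all initial data and all forces with $|H|\le A$.

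Write Duhamel's formula over a time $\vartheta N^{-2}$, with $\vartheta<1$. The reaction term has mean size at most $C\vartheta N$. The noise term is Gaussian, is independent of the term carrying the earlier state, and has standard deviation at least $\vartheta^{1/2}N/C$. Separating the event that the reaction term exceeds $\vartheta^{3/4}N$, we find for $t\ge1/2$ and large $D$

$$\mathbb P(|u(t,x)|\le\Lambda)\le C\vartheta^{1/4}+\frac{C\Lambda}{\vartheta^{1/2}N}. \tag{13}$$

For fixed $\Lambda$ the supremum $p$ of this probability thus tends to zero as $D\to\infty$.

For a fixed continuous path $\mathcal B$, let $\mathcal W=\exp\int_{t'}^t[1-3u^2(r,\mathcal B_r)]\,dr$. Consider a unit time interval, conditionally on its past. Except with probability $2p$, we have $|u(r,\mathcal B_r)|>\Lambda$ during at least half of the second half of the interval. The corresponding factor of $\mathcal W^2$ has conditional mean at most $e^2(2p+e^{-3\Lambda^2/2})$. Choosing $\Lambda$ and then $D_2$ large, we get

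$$\mathbb E\,\mathcal W^2\le Ce^{-2(t-t')}\qquad(D\ge D_2). \tag{14}$$

By the Feynman–Kac formula, the linearized flow is the average of $\mathcal W$ over Brownian paths with generator $\Delta$. Interpolating between initial data, (14) shows that the stationary solution is unique and is a function of the noise. Interpolating between forces, it gives

$$\mathbb E|u_1-u_0|(t,x)\le C\int_{-\infty}^te^{-(t-t')}\big(e^{(t-t')\Delta}|H_1-H_0|(t',\cdot)\big)(x)\,dt' . \tag{15}$$

Let $\bar m(b)$ be the stationary mean in a constant force $b$. It is odd by symmetry. It is strictly increasing, because the difference of two such solutions solves a linear equation with a positive source. Equation (15) gives $|\mathbb E\phi|\le C$ and $\mathbb E\phi(x)=\bar m(h(kx))+O(k)$. Hence $S\le C$ for $D\ge D_2$, and at $D_2$

$$\sqrt S\ \longrightarrow\ \frac1{2\pi}\int_0^{2\pi}\bar m(A\cos\theta)\cos\theta\,d\theta>0 . \tag{16}$$

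Finally, let $\chi=e^{-ik\nu\cdot x}\mathbf 1_{K_L}$. The derivative of $F_L$ with respect to $\xi(t',y)$ is $\sqrt{2D}\,\mathcal R(t',y)$. Here $\mathcal R$ is the $\rho$-average, over starting points near $y$, of the Brownian average of $\chi(\mathcal B_0)\mathcal W$ for paths started at time $t'$. Projection on the first Wiener chaos and the Gaussian Poincaré inequality [21] give

$$2D\iint|\mathbb E\mathcal R|^2\le\operatorname{Var}F_L\le2D\iint\mathbb E|\mathcal R|^2 . \tag{17}$$

By Jensen's inequality and (14), the right side is at most $CD\|\chi\|_2^2$, so $Q\le CD$. With (16), this bounds the SNR from below at $D_2$, uniformly in small $k$.

For $-\vartheta N^{-2}\le t'<0$, the moment bounds give $\mathbb E|\mathcal W-1|\le C\vartheta$. For small $\vartheta$ and $k$, therefore, $|\mathbb E\mathcal R|\ge1/2$ away from the boundary of $K_L$. The left side of (17) yields $Q\ge DN^{-2}/C\ge D^{1/3}/C$, and so $\mathrm{SNR}\le CD^{-1/3}$. ∎

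Because the proofs are carried out in the moving frame, they apply equally to a medium at rest driven by a travelling force. Their scope has limits. They bracket the SNR peak between $D_1$ and a constant but do not locate it, and they do not exclude a further rise at much weaker noise due to motion within one well. They are asymptotic in $k$, so they are not a quantitative fit to the simulations of Ref. [7]. The quenched disorder also considered there is not treated.

In summary, spatial SR in the advected $\phi^4$ model holds in every dimension, with an SNR gain that diverges at long wavelengths. The pattern appears abruptly, when the nucleation barrier at the strongest force falls below $(d+1)D\ln(1/k)$. For stripes it is then an asymptotically deterministic alternation of the two phases, displaced downstream by the angle (6).

**References**

[1] R. Benzi, A. Sutera, and A. Vulpiani, J. Phys. A **14**, L453 (1981).

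[2] L. Gammaitoni, P. Hänggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] M. I. Freidlin, Physica D **137**, 333 (2000).

[4] S. Herrmann, P. Imkeller, I. Pavlyukevich, and D. Peithmann, *Stochastic Resonance: A Mathematical Approach in the Small Noise Limit* (AMS, Providence, 2014).

[5] N. Berglund and R. Nader, arXiv:2107.07292.

[6] F. Marchesoni, L. Gammaitoni, and A. R. Bulsara, Phys. Rev. Lett. **76**, 2609 (1996).

[7] J. M. G. Vilar and J. M. Rubí, *Ordering Periodic Spatial Structures by Noise*, arXiv:cond-mat/9801259.

[8] Z. Néda *et al.*, *Spatial stochastic resonance in 1D Ising systems*, arXiv:cond-mat/9906084.

[9] O. Carrillo, M. A. Santos, J. García-Ojalvo, and J. M. Sancho, Europhys. Lett. **65**, 452 (2004).

[10] P. Dehghanpour and R. H. Schonmann, Commun. Math. Phys. **188**, 89 (1997).

[11] R. Cerf and F. Manzo, Ann. Probab. **41**, 3697 (2013).

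[12] P. B. Thomas and D. Dhar, J. Phys. A **26**, 3973 (1993); S. W. Sides, P. A. Rikvold, and M. A. Novotny, Phys. Rev. E **59**, 2710 (1999).

[13] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[14] A. L. Toom, in *Multicomponent Random Systems* (Dekker, New York, 1980).

[15] W. G. Faris and G. Jona-Lasinio, J. Phys. A **15**, 3025 (1982).

[16] K. Iwata, Probab. Theory Relat. Fields **74**, 141 (1987).

[17] A. Moinat and H. Weber, *Local bounds for stochastic reaction diffusion equations*, arXiv:1808.10401.

[18] J.-D. Deuschel and D. W. Stroock, *Large Deviations* (Academic, Boston, 1989).

[19] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[20] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[21] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012).
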